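\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\allowdisplaybreaks

\newcommand{\Vir}{\mathrm{Vir}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\Lam}{|\Lambda\rangle}
\newcommand{\Lamp}{|\Lambda'\rangle}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{re}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Irregular vertex operators]{Irregular vertex operators,
with a short proof of their existence and uniqueness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Nagoya's theorem on vertex operators between
irregular Verma modules of the Virasoro algebra. It covers existence,
uniqueness, the degree bound and the polynomial dependence on the
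parameters, in every positive rank. Earlier constructions rely on Gram
matrices, confluence limits or screening integrals. Here, the exponents
and all other scalar unknowns are collected in one power series, and
every order of the expansion is solved in the same way, by Euler's
identity for homogeneous polynomials. The only result quoted in the
proof is the Poincar\'e--Birkhoff--Witt theorem.
\end{abstract}
\maketitle

\section{Introduction}

In two-dimensional conformal field theory \cite{BPZ}, a primary field of
dimension $\Delta$ is represented by an operator $\Phi(z)$ between two
modules of the Virasoro algebra such that
\begin{equation*}
[L_n,\Phi(z)]=z^n\left(z\frac{\partial}{\partial z}
+(n+1)\Delta\right)\Phi(z).
\end{equation*}
To place an irregular singularity of rank $r\ge1$ at the origin, one
takes modules generated by joint eigenvectors $\Lam$, $\Lamp$ of
$L_r,L_{r+1},\ldots$, and asks for an expansion
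\begin{equation*}
\Phi(z)\Lam=z^\alpha\exp\left(\sum_{n=1}^r\frac{\beta_n}{z^n}\right)
\left(\Lamp+v_1z+v_2z^2+\cdots\right).
\end{equation*}
Nagoya \cite[Theorem 2.12]{N15} proved that there is exactly one such
operator for given $\Lambda$, $\Delta$ and $\beta_r$. His irregular
conformal blocks are defined by means of this theorem. They give the
expansions at infinity of the fifth and fourth Painlev\'e tau functions,
as was conjectured in \cite{N15} and proved in \cite{NN}.

The proof has to overcome two difficulties. First, the equations for
$v_m$ are overdetermined. In \cite{N15}, a pairing is defined through
Fock spaces, the determinant of its Gram matrix is computed, the Gram
system is solved, and the solution is then checked against the original
equations. Second, the equations of order $m$ do not fix the constant
term of $v_m$. That term is carried along as an unknown for $r$ more
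steps, and the scalar found at order $m$ is $\beta_{r-m}$, $\alpha$ or
an earlier constant term, according as $m<r$, $m=r$ or $m>r$.

Other constructions have appeared since. For $r=1$, Lisovyy, Nagoya and
Roussillon \cite{LNR} obtained existence by confluence of two regular
vertex operators. Nagoya and Nakagawa \cite{NN}, who take the theorem as
known, realized the operators in any rank through asymptotic expansions
of screening integrals and degeneration limits. The algebraic method was
recently refined and applied to irregular vectors \cite{N26a} and to the
Neveu--Schwarz algebra \cite{N26b}. In these two papers the Fock pairing
is replaced by the constant term, while the Gram systems and the separate
determination of the three kinds of scalars remain.

The proof below needs neither. We write $\Phi(z)\Lam=f(z)u(z)$, where the
scalar $f(z)$ is the whole coefficient of $\Lamp$, and take as unknowns
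the two power series $u(z)$ and $p(z)=z^{r+1}f'(z)/f(z)$. The equations of
order $m$ then determine precisely the coefficients $u_m$ and $p_m$, which
removes the second difficulty. As for the first, the compatibility of
these equations is the coefficient of $z^m$ in one commutation relation.
In top degree it says that a polynomial $1$-form is closed, and Euler's
identity provides a primitive. Since we divide only by positive integers
and by the eigenvalue of $L_{2r}$, polynomiality needs no further work.

Several ingredients are due to others. The leading term of the action of
the higher modes (Lemma \ref{lem_symbol}) and the description of their
joint kernel (Lemma \ref{lem_key}\,(1)) are in \cite{N15}, and their
formulation by partial derivatives is that of \cite[Section 2]{N26b}. We
reprove both. Auxiliary vectors without constant term occur in
\cite{N26a}, \cite{N26b}, and in \cite{N26a} a scalar obstruction is
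absorbed into a gauge factor. Solving a Lie algebra of constraints order
by order with the Poincar\'e lemma is the method of Kontsevich and
Soibelman \cite{KS} for quantum Airy structures. Lemma \ref{lem_key}\,(2)
is an elementary relative of the cohomology vanishing for Whittaker
modules, which Gan and Ginzburg \cite{GG} prove by passing to the
associated graded module. Our contribution is the recursion for the pair
$(p,u)$ and its solution by this method.

Section 2 contains the definitions, the theorem and, in Subsection 2.3,
the entire proof. Appendix A illustrates the recursion in low orders.

\section{Irregular vertex operators}

\subsection{Modules}

Fix an integer $r\ge1$ and a central charge $c\in\C$. On every module of
the Virasoro algebra $\Vir$ considered here, the central element acts by
$c$, so that
\begin{equation*}
[L_m,L_n]=(m-n)L_{m+n}+\frac{c}{12}(m^3-m)\delta_{m+n,0}
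\quad(m,n\in\Z).
\end{equation*}
For $\Lambda=(\Lambda_r,\ldots,\Lambda_{2r})\in\C^r\times\C^\times$, we
put $\Lambda_n=0$ if $n<r$ or $n>2r$.

\begin{dfn}
The rank $r$ Verma module $V^{[r]}_\Lambda$ is the $\Vir$-module of central
charge $c$ with one generator $\Lam$ and the defining relations
$L_n\Lam=\Lambda_n\Lam$ $(n\ge r)$.
\end{dfn}

These modules are also called Whittaker modules; see \cite{FJK}. By the
Poincar\'e--Birkhoff--Witt theorem, $V^{[r]}_\Lambda$ has the basis
\begin{equation*}
L_\lambda\Lam=L_{r-\lambda_1}\cdots L_{r-\lambda_l}\Lam
\quad(l\ge0,\ \lambda_1\ge\cdots\ge\lambda_l\ge1).
\end{equation*}
The \emph{degree} of $L_\lambda\Lam$ is
$|\lambda|=\lambda_1+\cdots+\lambda_l$. The \emph{constant term} of a
vector is its coefficient of $\Lam$ in this basis.

\subsection{Vertex operators}

For $\Delta\in\C$ and $n\in\Z$, set
\begin{equation*}
\ell_n=z^{n+1}\frac{\partial}{\partial z}+(n+1)\Delta z^n.
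\end{equation*}
These operators satisfy $[\ell_m,\ell_n]=(n-m)\ell_{m+n}$. Given
$\alpha,\beta_1,\ldots,\beta_r\in\C$, we regard
$E(z)=z^\alpha\exp(\sum_{n=1}^r\beta_nz^{-n})$ as a formal factor,
differentiated by the usual rule.

\begin{dfn}[\cite{N15}]
A rank $0$ vertex operator of dimension $\Delta$, with exponents
$\alpha,\beta_1,\ldots,\beta_r$, is a linear map
$\Phi(z)\colon V^{[r]}_\Lambda\to E(z)V^{[r]}_{\Lambda'}((z))$ such that
\begin{align}
&[L_n,\Phi(z)]=\ell_n\Phi(z)\quad(n\in\Z),\label{eq_comm}\\
&\Phi(z)\Lam=E(z)\sum_{m=0}^\infty v_mz^m,\qquad
v_0=\Lamp,\quad v_m\in V^{[r]}_{\Lambda'}.\label{eq_act}
\end{align}
\end{dfn}

The choice of target space is no restriction, since it is forced by
\eqref{eq_comm} and \eqref{eq_act}. A term $\beta_0$ in the exponential
would only rescale $\Phi(z)$, and is normalized to zero.

For $m\in\Z$, let $U_m\subset V^{[r]}_{\Lambda'}$ be the span of the basis
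vectors of degree at most $m$. In particular, $U_m=0$ for $m<0$. Regarding
the parameters as indeterminates, put
\begin{equation*}
\R=\Q[c,\Delta,\beta_r,\Lambda_r,\ldots,\Lambda_{2r},\Lambda_{2r}^{-1}].
\end{equation*}

\begin{thm}[Nagoya]\label{thm_main}
Let $r\ge1$, $c,\Delta,\beta_r\in\C$ and $\Lambda\in\C^r\times\C^\times$.
There is exactly one choice of $\Lambda'$, of
$\alpha,\beta_1,\ldots,\beta_{r-1}$ and of a rank $0$ vertex operator from
$V^{[r]}_\Lambda$ to $V^{[r]}_{\Lambda'}$ of dimension $\Delta$ with
exponents $\alpha,\beta_1,\ldots,\beta_r$. It satisfies
\begin{equation}\label{eq_weight}
\Lambda'_n=\Lambda_n-\delta_{n,r}\,r\beta_r\quad(r\le n\le 2r)
\end{equation}
and $v_m\in U_m$ for all $m$. As functions of the parameters, the exponents
and the coefficients of each $v_m$ in the basis $L_\lambda\Lamp$ belong
to $\R$.
\end{thm}

In \cite{N15} the central charge is a fixed constant, and so it is not
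listed among the variables of the polynomials.

\subsection{On the equations for a rank $0$ vertex operator}

We begin with the change of unknowns. Write $V=V^{[r]}_{\Lambda'}$. Call a
series $u=\sum_{m\ge0}u_mz^m\in V[[z]]$ \emph{normalized} if $u_0=\Lamp$
and $u_m$ has zero constant term for every $m\ge1$. For a scalar series
$p=\sum_{m\ge0}p_mz^m$, define operators on $V[[z]]$ by
\begin{equation*}
D^p_k=L_{r+k}-\Lambda_{r+k}-\ell_{r+k}-z^kp\quad(k\ge0).
\end{equation*}

\begin{lem}\label{lem_gauge}
Fix $\Lambda$, $\Lambda'$ and $\Delta$. The formulas
\begin{equation}\label{eq_dictionary}
\beta_n=-\frac{p_{r-n}}{n},\qquad \alpha=p_r,\qquad
\sum_{m\ge0}v_mz^m=\exp\left(\sum_{i\ge1}\frac{p_{r+i}}{i}z^i\right)u
\end{equation}
give a bijection between the rank $0$ vertex operators and the pairs
$(p,u)$ such that $u$ is normalized and
\begin{equation}\label{eq_system}
D^p_ku=0\quad(k\ge0).
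\end{equation}
\end{lem}

\begin{proof}
The operators $L_n-\ell_n$ make $E(z)V((z))$ a $\Vir$-module of central
charge $c$, and \eqref{eq_comm} says that $\Phi(z)$ is a homomorphism
into this module. By the definition of $V^{[r]}_\Lambda$, a series
$\Psi=E(z)\sum v_mz^m$ is the image of $\Lam$ under such a homomorphism,
necessarily unique, if and only if
$(L_n-\Lambda_n-\ell_n)\Psi=0$ for all $n\ge r$.

A series $\sum v_mz^m$ with $v_0=\Lamp$ factors uniquely as $su$ with
$s\in1+z\C[[z]]$ and $u$ normalized: $s$ is its coefficient of $\Lamp$.
Put $f=Es$ and
\begin{equation*}
p=z^{r+1}\frac{f'}{f}
=-\sum_{n=1}^rn\beta_nz^{r-n}+\alpha z^r+z^{r+1}\frac{s'}{s}.
\end{equation*}
The passage from the exponents and the $v_m$ to $(p,u)$ is bijective, with
inverse \eqref{eq_dictionary}. Finally, $\Psi=fu$ and
$(L_{r+k}-\Lambda_{r+k}-\ell_{r+k})(fu)=fD^p_ku$.
\end{proof}

For every $p$ and all $j,k\ge0$, we have
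\begin{equation}\label{eq_DD}
[D^p_j,D^p_k]=(j-k)D^p_{j+k+r},
\end{equation}
because $\Lambda_{2r+j+k}=0$ when $j\ne k$, and
\begin{equation*}
[\ell_{r+j}+z^jp,\ \ell_{r+k}+z^kp]=(k-j)(\ell_{2r+j+k}+z^{r+j+k}p).
\end{equation*}

Let us expand \eqref{eq_system} in powers of $z$, with $p_0=-r\beta_r$
given. The coefficient of $z^0$ in $D^p_ku$ is
$(\Lambda'_{r+k}-\Lambda_{r+k}-\delta_{k,0}p_0)\Lamp$. It vanishes for all
$k\ge0$ exactly when \eqref{eq_weight} holds, which we assume from now on.
Put
\begin{equation*}
X_i=L_{r+i}-\Lambda'_{r+i}\quad(i\in\Z).
\end{equation*}
Then $D^p_k-X_k$ maps $z^mV[[z]]$ into $z^{m+1}V[[z]]$. For $m\ge1$, the
coefficient of $z^m$ in $D^p_ku$ is
\begin{equation}\label{eq_coefficient}
X_ku_m-\delta_{k,0}\,p_m\Lamp-g_{m,k},
\end{equation}
where, with $u_n=0$ for $n<0$,
\begin{equation}\label{eq_g}
g_{m,k}=\sum_{\substack{0\le i,n<m\\ i+n=m-k}}p_iu_n
+\bigl(m-k-r+(k+r+1)\Delta\bigr)u_{m-k-r}.
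\end{equation}
Note that $g_{m,k}$ involves only the $p_n$ and $u_n$ with $n<m$.

To make \eqref{eq_coefficient} vanish, we need two lemmas on the $X_k$. In
both, the ring of scalars $K$ may be $\C$ or $\R$. Over $\R$, the module
$V$ is defined by the same relations and is free on the same basis, and
\eqref{eq_DD}--\eqref{eq_g} are unchanged. Identify $V$, as a $K$-module,
with a polynomial ring:
\begin{equation*}
V=K[x_1,x_2,\ldots],\qquad
L_\lambda\Lamp=x_{\lambda_1}\cdots x_{\lambda_l},\qquad \deg x_k=k.
\end{equation*}
Set $d_k=2k\Lambda_{2r}\,\partial/\partial x_k$ for $k\ge1$, and $d_0=0$.
For $h$ homogeneous of degree $m$, Euler's identity reads
\begin{equation}\label{eq_Euler}
\sum_{j\ge1}x_jd_jh=2m\Lambda_{2r}h.
\end{equation}

\begin{lem}\label{lem_symbol}
If $k\ge0$ and $y\in U_m$, then $X_ky\equiv d_ky \pmod{U_{m-k-1}}$.
\end{lem}

\begin{proof}
For $i,j\in\Z$, the Virasoro relations give
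\begin{equation}\label{eq_XX}
[X_i,X_j]=(i-j)X_{i+j+r}+\gamma_{i,j},
\end{equation}
where the scalar $\gamma_{i,j}$ is $(i-j)\Lambda'_{2r+i+j}$, plus the
central term if $i+j=-2r$. Thus $\gamma_{i,j}=0$ for $i+j>0$, and
$\gamma_{i,-i}=2i\Lambda_{2r}$.

Call $X_{i_1}\cdots X_{i_l}\Lamp$ a word of weight $-(i_1+\cdots+i_l)$.
Exchanging adjacent letters $X_i$, $X_j$ in a word of weight $n$ produces
two extra terms: a multiple of a shorter word of weight $n-r$, and
$\gamma_{i,j}$ times a shorter word of weight $n+i+j$. The latter is absent
if $i+j>0$. A word with $i_1\le\cdots\le i_l$ is either zero (if
$i_l\ge0$) or a basis vector whose degree is its weight. Hence, by
induction on the length, every word of weight $n\in\Z$ lies in $U_n$.

It suffices to treat $y=X_{-\lambda_1}\cdots X_{-\lambda_l}\Lamp
=L_\lambda\Lamp$ with $|\lambda|=m$. In the word $X_ky$, move $X_k$ to the
right end, where it kills $\Lamp$. By the previous paragraph, all extra
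terms lie in $U_{m-k-1}$, except those with the coefficient
$\gamma_{k,-k}=2k\Lambda_{2r}$. There is one of these for each part of
$\lambda$ equal to $k$, and their sum is $d_ky$.
\end{proof}

\begin{lem}\label{lem_key}
{\rm(1)} If $y\in V$ and $X_ky=0$ for all $k\ge1$, then $y\in U_0$.

{\rm(2)} Let $m\ge0$, and suppose that $g_k\in U_{m-k}$ $(k\ge0)$ satisfy
\begin{equation}\label{eq_closed}
X_jg_k-X_kg_j=(j-k)g_{j+k+r}\quad(j,k\ge0).
\end{equation}
Then there are $y\in U_m$ with zero constant term and $a\in K$ such that
\begin{equation*}
g_k=X_ky-\delta_{k,0}\,a\Lamp\quad(k\ge0).
\end{equation*}
\end{lem}

\begin{proof}
(1) By Lemma \ref{lem_symbol}, the top homogeneous part of a nonzero $y$ is
killed by every $d_k$. By \eqref{eq_Euler}, its degree is zero.

(2) We use induction on $m$. If $m=0$, then $g_0\in K\Lamp$ and the other
$g_k$ vanish, so we take $y=0$. Let $m\ge1$, and let $h_k$ be the part of
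$g_k$ of degree $m-k$. Since $r\ge1$, the part of \eqref{eq_closed} of
degree $m-j-k$ is $d_jh_k=d_kh_j$, by Lemma \ref{lem_symbol}. Put
\begin{equation*}
h=\frac{1}{2m\Lambda_{2r}}\sum_{j=1}^mx_jh_j,
\end{equation*}
which is homogeneous of degree $m$. For every $k\ge0$, using
$d_kh_j=d_jh_k$ and \eqref{eq_Euler}, we get
\begin{equation*}
d_kh=\frac{k}{m}h_k+\frac{1}{2m\Lambda_{2r}}\sum_{j=1}^mx_jd_jh_k
=\frac{k}{m}h_k+\frac{m-k}{m}h_k=h_k.
\end{equation*}
So $g_k-X_kh\in U_{m-1-k}$, again by Lemma \ref{lem_symbol}. These vectors
still satisfy \eqref{eq_closed}, because $\gamma_{j,k}=0$ in \eqref{eq_XX}
for $j,k\ge0$. Apply the induction hypothesis to them, and add $h$ to the
vector obtained.
\end{proof}

\subsubsection{Proof of existence}

We work over $K=\R$, starting from $p_0=-r\beta_r$ and $u_0=\Lamp$. Let
$m\ge1$. Suppose that we have $\bar p=\sum_{n<m}p_nz^n$ and a normalized
$\bar u=\sum_{n<m}u_nz^n$, with $u_n\in U_n$, such that
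$D^{\bar p}_k\bar u=O(z^m)$ for all $k\ge0$. For $m=1$ this is
\eqref{eq_weight}. By \eqref{eq_coefficient} and \eqref{eq_g},
\begin{equation*}
D^{\bar p}_k\bar u=-g_{m,k}z^m+O(z^{m+1}),\qquad g_{m,k}\in U_{m-k}.
\end{equation*}
Apply \eqref{eq_DD}, for the series $\bar p$, to $\bar u$. The coefficient
of $z^m$ gives
\begin{equation*}
X_jg_{m,k}-X_kg_{m,j}=(j-k)g_{m,j+k+r}\quad(j,k\ge0).
\end{equation*}
Hence Lemma \ref{lem_key}\,(2) provides $u_m\in U_m$ with zero constant
term and $p_m\in\R$ for which \eqref{eq_coefficient} vanishes for all
$k\ge0$. This completes the induction, and we obtain a solution $(p,u)$ of
\eqref{eq_system} over $\R$.

By \eqref{eq_dictionary}, the exponents lie in $\R$, and $v_m$ is an
$\R$-linear combination of $u_0,\ldots,u_m$. Thus $v_m$ lies in $U_m$ and
has its coefficients in $\R$. Substituting any complex values with
$\Lambda_{2r}\ne0$ for the parameters preserves \eqref{eq_system}, and
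Lemma \ref{lem_gauge} yields a vertex operator with all the properties
stated in Theorem \ref{thm_main}. \qed

\subsubsection{Proof of uniqueness}

We work over $K=\C$. We have seen that $\Lambda'$ must be given by
\eqref{eq_weight}. Let $(p,u)$ and $(\tilde p,\tilde u)$ correspond, by
Lemma \ref{lem_gauge}, to two vertex operators with the same $\Lambda$,
$\Delta$ and $\beta_r$. They agree in order zero. If they agree in all
orders below $m$, then they have the same $g_{m,k}$, and
\eqref{eq_coefficient} gives
\begin{equation*}
X_k(u_m-\tilde u_m)=\delta_{k,0}(p_m-\tilde p_m)\Lamp\quad(k\ge0).
\end{equation*}
By Lemma \ref{lem_key}\,(1), $u_m-\tilde u_m$ lies in $U_0$. Its constant
term is zero, so $u_m=\tilde u_m$. The case $k=0$ now gives
$p_m=\tilde p_m$. The two pairs therefore coincide, and Theorem
\ref{thm_main} is proved. \qed

\begin{re}
The exponents do not involve $c$. Indeed, in the proof of Lemma
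\ref{lem_symbol} the central term lowers the weight by $2r$, so it does not
contribute to the action of $X_k$ $(k\ge0)$ on $U_r$. Only this action
enters the construction of $p_1,\ldots,p_r$. Closed formulas for the
exponents are given in \cite{NN}.
\end{re}

\appendix
\section{Data of the first orders}

The following computations are not used in the proof. We put
$\kappa=-r\beta_r/(2\Lambda_{2r})$.

\subsection{First order in any rank}

Here $g_{1,0}=2\Delta\delta_{r,1}\Lamp$ and $g_{1,1}=-r\beta_r\Lamp$, so
that
\begin{equation*}
u_1=\kappa L_{r-1}\Lamp,\qquad
p_1=\kappa\Lambda'_{2r-1}-2\Delta\delta_{r,1}.
\end{equation*}
By \eqref{eq_dictionary}, this one formula contains the two values
\begin{equation*}
\alpha=-\frac{\beta_1(\Lambda_1-\beta_1)}{2\Lambda_2}-2\Delta\quad(r=1),
\qquad
\beta_{r-1}=\frac{r\beta_r\Lambda_{2r-1}}{2(r-1)\Lambda_{2r}}\quad(r\ge2)
\end{equation*}
found in \cite{N15}.

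\subsection{Second order in rank one}

For $r=1$, in polynomial notation,
\begin{equation*}
g_{2,0}=\kappa(1+\kappa\Lambda_1')x_1,\qquad
g_{2,1}=2\Lambda_2\kappa^2x_1+\kappa\Lambda_1'+\Delta,\qquad
g_{2,2}=2\Lambda_2\kappa.
\end{equation*}
The procedure of Lemma \ref{lem_key}\,(2) gives
\begin{align*}
u_2&=\left(\frac{\kappa}{2}L_{-1}+\frac{\kappa^2}{2}L_0^2
+\left(\frac{2\Delta-\kappa\Lambda_1'}{4\Lambda_2}-\kappa^2\right)L_0
\right)\Lamp,\\
p_2&=\frac{(\Lambda_1-\beta_1)
\bigl(4\Delta\Lambda_2+\beta_1(\Lambda_1-2\beta_1)\bigr)}{8\Lambda_2^2},
\end{align*}
and hence $v_1=(\kappa L_0+p_2)\Lamp$. Take $\Lambda=(\theta,1/4)$,
$\Delta=\theta_t^2$ and $\beta_1=\beta$, and replace $L_0$ by $\theta_0^2$.
Then $\kappa L_0+p_2$ becomes
\begin{equation*}
2(\theta-\beta)\bigl(\theta_t^2+\beta(\theta-2\beta)\bigr)
-2\beta\theta_0^2,
\end{equation*}
which agrees with the coefficient of $t^{-1}$ in the conformal block for
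the fifth Painlev\'e equation in \cite[Section 4.1]{N15}.

\end{document}
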